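\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smallgrid}{%
  \foreach \j in {1,2,3}{
    \node (a\j) at (\j,0) {};
    \node (b\j) at (\j,1) {};
    \fill (\j,0) circle (2pt);
    \fill (\j,1) circle (2pt);
    \draw[->] (a\j) -- (b\j);}
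  \draw[->] (b1) -- (b2);
  \draw[->] (b2) -- (b3);
  \draw[->] (a2) -- (a3);}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dissonant Canon Polynomials Are $\gamma$-Positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A word in which each of $1,2,\dots,n$ occurs $m$ times is a \emph{canon permutation} if the first
copies of the letters, the second copies, and so on, all appear in the same order. Beck and
Deligeorgaki modeled these words by labelings of a product poset $P\times[n]$. They showed that
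the resulting descent polynomial factors, and that it is palindromic for graded $P$. Deleting cover
relations between the copies of $P$ leads to their \emph{dissonant canon polynomials}, which they
conjectured to be $\gamma$-positive when $P$ is a chain. We prove this conjecture and extend it to
all graded posets. More precisely, for graded $P$ every dissonant canon polynomial equals the
Beck--Deligeorgaki product plus a sum of $\gamma$-positive polynomials, indexed by the sets of
relations that can be violated. If a naturally labeled $P$ is not graded, none of its dissonant
canon polynomials is palindromic. The positivity comes from a theorem on sign-graded posets linked
along a tree, whose one-vertex case is Br\"and\'en's $\gamma$-positivity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Given a permutation $w$ of the multiset $\{1^m,2^m,\dots,n^m\}$ and $p\in[m]:=\{1,\dots,m\}$, we
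can read off the $p$th copies of the letters from left to right. If the $m$ permutations of $[n]$
obtained in this way agree, $w$ is a \emph{canon permutation}. Thus $313212$ is a canon
permutation and $311232$ is not. Write $\des(w)$ for the number of \emph{descents} of $w$, the
positions $i$ with $w_i>w_{i+1}$. Elizalde~\cite{elizalde1,elizalde2} discovered that the descent
polynomial of canon permutations is the product of the Eulerian polynomial
$A_n(x):=\sum_{\sigma\in S_n}x^{\des(\sigma)}$ and a generalized Narayana polynomial.

Beck and Deligeorgaki~\cite{BD} explained this factorization by means of posets. Let $P$ be an
$m$-element poset with a labeling $\omega:P\to[m]$. Each $\sigma\in S_n$ gives a \emph{canon
labeling}
\[
  (\omega\times\sigma)(p,j):=\omega(p)+(\sigma(j)-1)m
\]
of $P\times[n]$. For $R\subseteq P\times[n-1]$, let $Q_R$ be the poset generated by the cover
relations of $P\times[n]$ other than $(p,j)\prec(p,j+1)$ with $(p,j)\in R$. The \emph{dissonant
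canon polynomial} of $Q=Q_R$ is
\[
  C^{Q,\omega}(x):=\sum_{\sigma\in S_n}h^*_{Q,\omega\times\sigma}(x)\,,
\]
where $h^*_{Q,\omega\times\sigma}(x)$ counts the linear extensions of $Q$ by the descents of their
label sequences. (The labeling is dropped from the notation $h^*$ when it is \emph{natural}, that
is, order-preserving.) For the naturally labeled chain $P=[m]$, the choice $R=\varnothing$ gives
the descent polynomial of canon permutations, and $R=[m-1]\times[n-1]$ gives that of all
permutations of the multiset. The sets $R$ in between give the classes of \emph{dissonant canon
permutations}. The main theorem of~\cite{BD} treats $R=\varnothing$.

\begin{theorem}[Beck--Deligeorgaki {\cite[Theorem~1.2]{BD}}]\label{thm:BD}
If $\omega$ is natural, then $C^{P\times[n],\omega}(x)=A_n(x)\,h^*_{P\times[n]}(x)$. This
polynomial is palindromic when $P$ is graded.
\end{theorem}

Here a poset is \emph{graded of rank $r$} if each of its maximal chains has $r+1$ elements. Let
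$\Gamma_d$ be the cone of nonnegative linear combinations of the polynomials $x^i(1+x)^{d-2i}$ with
$0\le i\le d/2$. Its members are called \emph{$\gamma$-positive}, and the coefficients $\gamma_i$ in
this basis form the \emph{$\gamma$-vector}. Such polynomials are palindromic and unimodal;
see~\cite{athanasiadis} for a survey.

For graded $P$, the palindromicity in Theorem~\ref{thm:BD} persists for every
$R$~\cite[Theorem~4.2]{BD}. Beck and Deligeorgaki asked for which $R$ it can be strengthened to
$\gamma$-positivity~\cite[Question~4.4]{BD}, and they conjectured that it can for every class of
dissonant canon permutations~\cite[Conjecture~4.5]{BD}. They checked twelve pairs $(m,n)$. For
canon permutations and for all multiset permutations, they deduced $\gamma$-positivity from
Br\"and\'en's theorem on graded posets~\cite{branden,brandenactions}, since in these two cases the
sum over $\sigma$ is the $h^*$-polynomial of a single graded poset. No such poset is known in
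general. Later work has gone in other directions. Deligeorgaki and Menon~\cite{DM} refined the case
$m=2$ of Elizalde's theorem by Dyck paths, obtaining pieces that are palindromic but not always
unimodal, and Laudone~\cite{laudone} and Shankar~\cite{shankar} studied descents in
pattern-avoiding canon permutations. To our knowledge the conjecture has remained open.

Our goal is to extend Theorem~\ref{thm:BD} to every $R$, with $\gamma$-positivity in place of
palindromicity. To this end, we record which relations a linear extension violates. Let $\pi$ be an
ordering of the set $P\times[n]$ that restricts to a linear extension of each copy $P\times\{j\}$.
Its \emph{dissonance set} is
\[
  D(\pi):=\{(p,j)\in P\times[n-1]:\ (p,j+1)\text{ precedes }(p,j)\text{ in }\pi\}\,,
\]
so that $\pi$ is a linear extension of $Q_R$ exactly when $D(\pi)\subseteq R$; see
Figure~\ref{fig:split}. Put
\[
  H_D(x):=\sum_{\sigma\in S_n}\ \sum_{\pi:\,D(\pi)=D}x^{\des((\omega\times\sigma)(\pi))}.
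\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}\smallgrid\end{tikzpicture}\hspace{1.8cm}
\begin{tikzpicture}\smallgrid\draw[->,thick,blue] (a1) -- (a2);\end{tikzpicture}\hspace{1.8cm}
\begin{tikzpicture}\smallgrid\draw[->,thick,magenta] (a2) -- (a1);\end{tikzpicture}
\caption{The poset $Q_R$ for $P=[2]$, $n=3$ and $R=\{(1,1)\}$ (left); arrows point to larger
elements. Its linear extensions have dissonance set $\varnothing$ (middle) or $R$ (right).}
\label{fig:split}
\end{figure}

\begin{theorem}\label{thm:main}
Let $P$ be an $m$-element poset with a natural labeling $\omega$, let $n\ge1$, and let
$R\subseteq P\times[n-1]$. Then
\begin{equation}\label{eq:main}
  C^{Q_R,\omega}(x)=A_n(x)\,h^*_{P\times[n]}(x)+\sum_{\varnothing\ne D\subseteq R}H_D(x)\,.
\end{equation}
If $P$ is graded of rank $r$, then every term on the right lies in $\Gamma_{mn-1-r}$. Furthermore,
\[
  C^{Q_R,\omega}(x)\text{ is $\gamma$-positive}
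  \iff C^{Q_R,\omega}(x)\text{ is palindromic}
  \iff P\text{ is graded.}
\]
\end{theorem}

The identity~\eqref{eq:main} is immediate from Theorem~\ref{thm:BD}; what is new is the positivity
of its terms and the resulting equivalence. Theorem~\ref{thm:main} proves the conjecture of Beck
and Deligeorgaki and settles their question of which subposets give $\gamma$-positive polynomials.
It also shows that the $\gamma$-vector grows coordinatewise with $R$, so that the product in
Theorem~\ref{thm:BD} is the smallest member of the whole family. The positivity is a special case
of Theorem~\ref{thm:tree} below, in which the copies of $P$ are replaced by arbitrary sign-graded
posets of a common rank and the chain $[n]$ by an arbitrary tree. The tree cannot be replaced by a
triangle (Remark~\ref{rem:triangle}).

In Section~\ref{sec:parity}, we rescale $(P,\omega)$-partitions so that the dependence on $\sigma$
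is carried by one sign for each edge of the tree. Section~\ref{sec:blocks} studies series-parallel
systems of inequalities in which such signs appear as variables, and shows that their generating
functions are multiaffine with nonnegative coefficients. In Section~\ref{sec:grafting}, we
decompose our partitions into systems of this kind. The point of the decomposition is that the sign
of an edge, which at first governs many inequalities, ends up being used at most twice, and with
opposite values. Section~\ref{sec:gamma} converts the sum over $S_n$ into sums over independent
signs and proves Theorems~\ref{thm:tree} and~\ref{thm:main}.

\section{Order Polynomials and Parity}\label{sec:parity}

All posets are finite and nonempty. Let $Q$ be a poset with $N$ elements and a labeling
$\omega:Q\to[N]$. A \emph{$(Q,\omega)$-partition} is a map $f:Q\to\ZZ_{\ge0}$ such that $u<v$
implies $f(u)\le f(v)$, with strict inequality if $\omega(u)>\omega(v)$. Equivalently,
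$v\mapsto(f(v),\omega(v))$ is strictly increasing for the lexicographic order. It is therefore
enough to check the condition on any set of relations that generates $Q$. Let
$\Omega_{Q,\omega}(t)$ count the $(Q,\omega)$-partitions with all values at most $t$.

\begin{theorem}[Stanley {\cite{stanleythesis}, \cite[Theorem~3.15.8]{ec1}}]\label{thm:stanley}
$\displaystyle\sum_{t\ge0}\Omega_{Q,\omega}(t)\,x^t=\frac{h^*_{Q,\omega}(x)}{(1-x)^{N+1}}\,.$
\end{theorem}

Give a cover $u\prec v$ of a labeled poset $(P,\omega)$ the weight $1$ if $\omega(u)<\omega(v)$ and
the weight $-1$ otherwise. Following Br\"and\'en~\cite{branden}, we call $(P,\omega)$
\emph{sign-graded of rank $r$} if every maximal chain has total weight $r$. In this case all
saturated chains from a minimal element to $v$ have the same weight $\rho(v)$, the \emph{rank} of
$v$. Minimal elements have rank $0$ and maximal elements have rank $r$. For a natural labeling,
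sign-graded means graded. Br\"and\'en proved that $h^*_{P,\omega}(x)\in\Gamma_{|P|-1-r}$ for every
sign-graded poset of rank $r$~\cite[Theorem~4.2]{branden}. We will work with the following
generalization.

\begin{definition}
An \emph{ensemble} $\cE$ of rank $r$ consists of
\begin{itemize}
\item a tree $T$ with vertex set $[n]$;
\item pairwise disjoint sign-graded posets $(P_1,\omega_1),\dots,(P_n,\omega_n)$, each of rank $r$;
\item a set of \emph{links}, which are ordered pairs $(u,v)\in P_i\times P_j$ such that $\{i,j\}$ is
an edge of $T$ and $\rho(u)=\rho(v)$.
\end{itemize}
Put $V:=P_1\cup\dots\cup P_n$ and $N:=|V|$. Let $\cL(\cE)$ be the set of orderings of $V$ that
restrict to a linear extension of each $P_j$ and in which $u$ precedes $v$ for every link $(u,v)$.
For $\sigma\in S_n$, let $\omega_\sigma:V\to[N]$ label the elements $v\in P_j$, $j\in[n]$, in the
lexicographic order of the pairs $(\sigma(j),\omega_j(v))$. We set
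\[
  h_{\cE,\sigma}(x):=\sum_{\pi\in\cL(\cE)}x^{\des(\omega_\sigma(\pi))}
  \qquad\text{and}\qquad
  C_\cE(x):=\sum_{\sigma\in S_n}h_{\cE,\sigma}(x)\,.
\]
\end{definition}

Links along the same edge of $T$ may point in both directions. From now on we use the notation
\[
  x=q^2,\qquad y:=q+q^{-1},\qquad z:=\frac{q}{1-q^2}=q+q^3+q^5+\cdots,
\]
and all congruences are modulo $2$. The variable $y$ detects $\gamma$-positivity.

\begin{lemma}\label{lem:y}
If $h(x)$ is a polynomial and $q^{-d}h(q^2)\in\RR_{\ge0}[y]$, then $h(x)\in\Gamma_d$.
\end{lemma}

\begin{proof}
The exponents of $q$ in $q^{-d}h(q^2)$ are at least $-d$ and congruent to $d$. As there is no
cancellation, only the powers $y^{d-2i}$ with $0\le i\le d/2$ can occur. Finally,
$q^dy^{d-2i}=x^i(1+x)^{d-2i}$.
\end{proof}

A \emph{signing} $\eps$ of $T$ assigns numbers $\eps_{ij}=-\eps_{ji}\in\{-1,1\}$ to each edge
$\{i,j\}$. Let $\cG_\cE(\eps)$ be the set of pairs $(g,L)$, with $g:V\to\ZZ$ and $L\in\ZZ$, such that
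\begin{enumerate}
\item[(G1)] $L\equiv r$, and $g(v)\equiv\rho(v)+1$ and $0<g(v)<L$ for all $v\in V$;
\item[(G2)] $g(u)<g(v)$ for every cover $u\prec v$ in one of the $P_j$;
\item[(G3)] $g(v)-g(u)>\eps_{ij}$ for every link $(u,v)\in P_i\times P_j$.
\end{enumerate}
We write $G_\cE(\eps):=\sum_{(g,L)\in\cG_\cE(\eps)}q^L$. The next lemma is a version of the shift by
half the rank function used in~\cite[Theorem~2.2]{branden}; see also~\cite{stembridgecones}.

\begin{lemma}\label{lem:dictionary}
Suppose $\cL(\cE)\ne\varnothing$. For $\sigma\in S_n$, let
$\eps^\sigma_{ij}:=\sgn(\sigma(i)-\sigma(j))$. Then
\[
  G_\cE(\eps^\sigma)=z^{N+1}\,q^{-(N-1-r)}\,h_{\cE,\sigma}(q^2)\,.
\]
\end{lemma}

\begin{proof}
Since $\cL(\cE)\neq\varnothing$, the links and the covers of the $P_j$ generate a poset $Q$, and
$h_{\cE,\sigma}=h^*_{Q,\omega_\sigma}$. The substitution $g=2f+\rho+1$, $L=2t+r+2$ identifies the
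pairs $(f,t)$, where $f:V\to\ZZ$ and $t\in\ZZ$, with the pairs $(g,L)$ that satisfy the congruences
in (G1).

For a cover $u\prec v$ in $P_j$, the inequality $g(u)<g(v)$ says that $f(u)\le f(v)$ if the cover
has weight $1$, and that $f(u)<f(v)$ if it has weight $-1$. For a link $(u,v)\in P_i\times P_j$ we
have $g(v)-g(u)=2(f(v)-f(u))$. Thus (G3) says that $f(u)\le f(v)$ if $\sigma(i)<\sigma(j)$, and that
$f(u)<f(v)$ otherwise. Under (G2), both $f$ and $g$ are order-preserving on each $P_j$, so bounds on
them need only be checked at minimal and maximal elements of the $P_j$. There $\rho$ equals $0$ and
$r$, respectively, and so $0<g<L$ is equivalent to $0\le f\le t$.

Hence $G_\cE(\eps^\sigma)=q^{r+2}\sum_{t\ge0}\Omega_{Q,\omega_\sigma}(t)\,q^{2t}$, and
Theorem~\ref{thm:stanley} finishes the proof.
\end{proof}

For sets $U$ and $U'$, we write $g(U)<g(U')$ if $g(u)<g(u')$ for all $u\in U$ and $u'\in U'$. Every
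integer-valued function $g$ on a finite set has a unique \emph{run decomposition}. This is the
ordered partition $(U_1,\dots,U_l)$ of its domain into nonempty parts such that
$g(U_1)<\dots<g(U_l)$, the parity of $g$ is constant on each part, and this parity alternates from
one part to the next. The run decomposition determines the relative order of any two values of
opposite parity. It is our form of Br\"and\'en's decomposition into saturated
posets~\cite[Section~3]{branden}.

\section{Blocks and Stacks}\label{sec:blocks}

In this section, a \emph{variable} is a symbol that takes the values $-1$ and $1$. For a finite set
$I$ of variables, let $\Sigma I$ be their sum. Given a finite set $X$ of variables, let $K(X)$ be the
cone of nonnegative linear combinations of the expressions
\[
  y^i\,q^{\Sigma I}\qquad(i\ge0,\ I\subseteq X)\,,
\]
viewed as functions from $\{-1,1\}^X$ to $\RR[q,q^{-1}]$. In particular,
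$K(\varnothing)=\RR_{\ge0}[y]$, and $K(X)\,K(X')\subseteq K(X\cup X')$ if $X$ and $X'$ are disjoint.
If $\eta\notin X$ and $\Psi(\eta)\in K(X\cup\{\eta\})$, then $\Psi(\eta)=\Psi_0+q^\eta\Psi_1$ with
$\Psi_0,\Psi_1\in K(X)$. Consequently,
\begin{align}
  \Psi(1)+\Psi(-1)&=2\Psi_0+y\Psi_1\in K(X)\,,\label{eq:sumout}\\
  q^\eta\,\Psi(-\eta)&=q^\eta\Psi_0+\Psi_1\in K(X\cup\{\eta\})\,.\label{eq:flip}
\end{align}

We first show that these cones behave well under the \emph{Hadamard product} $*$, the
coefficientwise product of series in $q$. For $a\ge0$ and a set $I$ of at most $a$ variables, put
\[
  Z_{a,I}:=z^{a+1}q^{\Sigma I}.
\]
The exponents of $q$ in $Z_{a,I}$ are positive and congruent to $a+|I|+1$. The following lemma is a
multivariate relative of the theorems of Br\"and\'en, Ferroni and Jochemko that Hadamard products
preserve $\gamma$-positivity and $\gamma$-positive symmetric
decompositions~\cite[Theorems~1.3 and~1.4]{BFJ}.

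\begin{lemma}\label{lem:hadamard}
Let $I$ and $J$ be disjoint sets of variables with $|I|\le a$, $|J|\le b$ and $a+|I|\equiv b+|J|$.
Then $Z_{a,I}*Z_{b,J}\in z^{a+b+1}K(I\cup J)$.
\end{lemma}

\begin{proof}
We use induction on $a+b$. If $a=0$, then $Z_{a,I}=z$ and all exponents in $Z_{b,J}$ are positive
and odd, so the product is $Z_{b,J}$. The case $b=0$ is symmetric.

Let $a,b\ge1$. If $I\ne\varnothing$, choose $\alpha\in I$ and put $I':=I\setminus\{\alpha\}$. If
$I=\varnothing$, put $\alpha:=0$ and $I':=\varnothing$. Define $\beta$ and $J'$ from $J$ in the same
way. With $Y:=Z_{a-1,I'}$ and $Y':=Z_{b-1,J'}$, we have $Z_{a,I}=q^\alpha zY$ and
$Z_{b,J}=q^\beta zY'$. We claim that, for every integer $\theta$ with $|\beta-\alpha-\theta|=1$,
\begin{equation}\label{eq:recursion}
  Z_{a,I}*Z_{b,J}=q^\alpha z\,\bigl(Y*(q^{\theta}zY')\bigr)
  +q^\beta z\,\bigl((q^{-\theta}zY)*Y'\bigr).
\end{equation}
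To see this, let $E_c:=\{c+1,c+3,\dots\}$ for $c\in\ZZ$, so that $q^cz=\sum_{k\in E_c}q^k$. The left
side of~\eqref{eq:recursion} is the sum, over $(k,l)\in E_\alpha\times E_\beta$, of
\[
  (q^kY)*(q^lY')=q^k\bigl(Y*(q^{l-k}Y')\bigr)=q^l\bigl((q^{k-l}Y)*Y'\bigr).
\]
Since $l-k\not\equiv\theta$, exactly one of $l-k\in E_\theta$ and $k-l\in E_{-\theta}$ holds. The
condition on $\theta$ also gives $E_\alpha+E_\theta\subseteq E_\beta$ and
$E_\beta+E_{-\theta}\subseteq E_\alpha$. So for the pairs of the first kind, $(k,l-k)$ runs through
all of $E_\alpha\times E_\theta$, and for those of the second kind, $(l,k-l)$ runs through all of
$E_\beta\times E_{-\theta}$. This proves~\eqref{eq:recursion}.

There are three cases. In each of them, the two Hadamard products on the right
of~\eqref{eq:recursion} satisfy the hypotheses of the lemma, with $a+b$ lowered by one.

\emph{Both $I$ and $J$ are empty.} Let $\theta$ be a new variable. The two products are
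$Z_{a-1,\varnothing}*Z_{b,\{\theta\}}$, and $Z_{a,\{\theta\}}*Z_{b-1,\varnothing}$ evaluated at
$-\theta$. Averaging~\eqref{eq:recursion} over $\theta=\pm1$ and using~\eqref{eq:sumout}, we obtain
an element of $z^{a+b+1}K(\varnothing)$.

\emph{Exactly one of them, say $J$, is empty.} Take $\theta=0$. The two products are
$Z_{a-1,I'}*Z_{b,\varnothing}$ and $Z_{a,I'}*Z_{b-1,\varnothing}$. Both lie in $z^{a+b}K(I')$, and
$\alpha\notin I'$, so the right side of~\eqref{eq:recursion} lies in $z^{a+b+1}K(I)$.

\emph{Neither is empty.} Take $\theta=\beta$. The first product is
$Z_{a-1,I'}*Z_{b,J}\in z^{a+b}K(I'\cup J)$, which does not involve $\alpha$. The second is
$Z_{a,I'\cup\{\beta\}}*Z_{b-1,J'}\in z^{a+b}K(I'\cup J)$ with $\beta$ replaced by $-\beta$.
By~\eqref{eq:flip}, multiplying it by $q^\beta$ gives an element of $z^{a+b}K(I'\cup J)$.
\end{proof}

\begin{definition}
A \emph{block} is a finite nonempty set $B$ together with a system of inequalities of the form
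$g(v)-g(u)>\xi$, where $u,v\in B$ and $\xi$ is a variable, that is built by the following rules. A
single element with no inequalities is a block. If $B$ and $B'$ are blocks with no common elements
or variables, then the following are blocks:
\begin{itemize}
\item $B+B'$, the union of the two sets and the two systems;
\item $B\oplus_\xi B'$, for a variable $\xi$ not occurring in $B$ or $B'$, obtained from $B+B'$ by
adding the inequalities $g(v)-g(u)>\xi$ for all $u\in B$ and $v\in B'$.
\end{itemize}
We denote the set of variables of $B$ by $X(B)$.
\end{definition}

We only consider solutions $g$ of constant parity on $B$. For these, $g(v)-g(u)>\xi$ means
$g(u)\le g(v)$ if $\xi=-1$, and $g(u)<g(v)$ if $\xi=1$. So a block is a series-parallel poset in
which each series composition can be made weak or strict independently of the others.

For $U\subseteq B$, let $B|_U$ consist of $U$ and the inequalities of $B$ that have both elements in
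$U$. By induction on the construction of $B$, this is again a block if $U\neq\varnothing$.

\begin{lemma}\label{lem:split}
Let a block $B$ be the disjoint union of possibly empty sets $U_1,\dots,U_l$. Suppose that $i\le j$
whenever $B$ has an inequality $g(v)-g(u)>\xi$ with $u\in U_i$ and $v\in U_j$. Then each variable
occurs in at most one of the restrictions $B|_{U_i}$.
\end{lemma}

\begin{proof}
The pairs $(u,v)$ whose inequality uses a given variable $\xi$ form a Cartesian product. If
$(u,v)\in U_i\times U_i$ and $(u',v')\in U_j\times U_j$ both use $\xi$, then so do $(u,v')$ and
$(u',v)$. Hence $i\le j\le i$.
\end{proof}

Let $W_B:=\sum_g q^{\max g}$, summed over the solutions $g:B\to2\ZZ$ with $\min g=0$.

\begin{proposition}\label{prop:block}
For every block $B$, we have $W_B\in z^{|B|-1}K(X(B))$.
\end{proposition}

\begin{proof}
We follow the construction of $B$. For a single element, $W_B=1$. In $B\oplus_\xi B'$, the new
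inequalities say that $\min g(B')-\max g(B)\in\{\xi+1,\xi+3,\dots\}$. Therefore
$W_{B\oplus_\xi B'}=q^\xi z\,W_BW_{B'}$, which has the required form.

It remains to treat $B+B'$. The coefficient of $q^L$ in $z^2W_B$ is zero unless $L$ is even and
positive, and in that case it counts the solutions $g:B\to\{1,3,\dots,L-1\}$. Thus
\[
  z^2W_{B+B'}=(z^2W_B)*(z^2W_{B'})\,.
\]
Put $a:=|B|$. By induction, $z^2W_B$ is a combination, with positive coefficients, of terms
$z^{a+1}y^iq^{\Sigma I}$ with $I\subseteq X(B)$. When all variables equal $-1$, such a term contains
$q^{a+1-i-|I|}$, and this power cannot cancel. Hence $i+|I|\le a-1$, and $a+i+|I|$ is odd. Now take
$i$ new variables $\eta_1,\dots,\eta_i$. Since $y=\sum_{\eta=\pm1}q^\eta$, our term is the sum of
$Z_{a,I\cup\{\eta_1,\dots,\eta_i\}}$ over all values of the new variables.

Expand $z^2W_{B'}$ in the same way, using different new variables. Lemma~\ref{lem:hadamard} applies
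to each of the resulting Hadamard products. Summing out the new variables by~\eqref{eq:sumout} gives
$z^2W_{B+B'}\in z^{|B|+|B'|+1}K(X(B)\cup X(B'))$.
\end{proof}

\begin{definition}
A \emph{stack} is a sequence $\bB=(B_1,\dots,B_k)$ of $k\ge1$ blocks, no two of which share an
element or a variable. We say that the elements of $B_i$ have \emph{level} $i$, and we write
$X(\bB)$ for the set of all variables of $\bB$. Given values of these variables, a \emph{filling} of
$\bB$ is a pair $(g,L)$, with $g:B_1\cup\dots\cup B_k\to\ZZ$ and $L\equiv k+1$, such that $g\equiv i$
on $B_i$, the inequalities of all blocks hold, and
\[
  0<g(B_1)<g(B_2)<\dots<g(B_k)<L\,.
\]
The set of fillings is denoted by $\cF(\bB)$.
\end{definition}

\begin{corollary}\label{cor:stack}
If $\bB$ is a stack with $N$ elements, then $\sum_{(g,L)\in\cF(\bB)}q^L\in z^{N+1}K(X(\bB))$.
\end{corollary}

\begin{proof}
A filling amounts to a solution for each block, up to translation, together with $k+1$ positive odd
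gaps. So the sum equals $z^{k+1}W_{B_1}\cdots W_{B_k}$, and Proposition~\ref{prop:block} applies.
\end{proof}

\section{Grafting}\label{sec:grafting}

We now join two stacks by links that all depend on the same sign $\eps$. Translating the second
stack by $\eps$ removes this sign from the links, at the cost of moving it into the upper and lower
bounds. We will see that there it affects only the first and the last run.

Let $\bB=(B_1,\dots,B_k)$ and $\bB'=(B'_1,\dots,B'_{k'})$ be stacks with $k\equiv k'$, on disjoint
sets $V$ and $V'$ and with disjoint sets of variables. Let
$\Lambda\subseteq(V\times V')\cup(V'\times V)$ be a set of pairs, each consisting of two elements
whose levels have the same parity. Given $\eps\in\{-1,1\}$ and values of the variables, let
$\cM(\eps)$ be the set of pairs $(g,L)$ such that $(g|_V,L)\in\cF(\bB)$, $(g|_{V'},L)\in\cF(\bB')$,
and
\begin{equation}\label{eq:links}
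  g(v)-g(u)>\begin{cases}
  \phantom{-}\eps&\text{for }(u,v)\in\Lambda\cap(V\times V')\,,\\
  -\eps&\text{for }(u,v)\in\Lambda\cap(V'\times V)\,.
  \end{cases}
\end{equation}

\begin{lemma}\label{lem:graft}
Let $\xi$ and $\xi'$ be two new variables. There is a finite family of stacks $\bU$ on $V\cup V'$,
independent of $\eps$ and of the values of the variables, with the following properties.
\begin{itemize}
\item The number of blocks of each $\bU$ is congruent to $k$, the level of each element of $V$ has the
same parity in $\bU$ as in $\bB$, and $X(\bU)\subseteq X(\bB)\cup X(\bB')\cup\{\xi,\xi'\}$.
\item For all values of the variables with $\xi=\eps$ and $\xi'=-\eps$, there is a bijection from
$\cM(\eps)$ to the disjoint union of the sets $\cF(\bU)$ that preserves $L$ and $g|_V$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\tilde g:=g$ on $V$ and $\tilde g:=g-\eps$ on $V'$. Then~\eqref{eq:links} says that
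$\tilde g(u)<\tilde g(v)$ for all $(u,v)\in\Lambda$. Moreover, $\tilde g\equiv i$ on $B_i$ and
$\tilde g\equiv i+1$ on $B_i'$. We call this residue the \emph{color} of an element. It does not
depend on $\eps$, and the two elements of a pair in $\Lambda$ have different colors.

Call an ordered partition $(U_1,\dots,U_l)$ of $V\cup V'$ into nonempty monochromatic parts of
alternating colors \emph{admissible} if
\begin{enumerate}
\item[(i)] for all $i$, every element of $B_i$ lies in an earlier part than every element of
$B_{i+1}$, and likewise for $\bB'$;
\item[(ii)] for every inequality $g(v)-g(u)>\zeta$ of a block of $\bB$ or $\bB'$, the part of $u$ is
not later than the part of $v$;
\item[(iii)] for every $(u,v)\in\Lambda$, the part of $u$ is earlier than the part of $v$.
\end{enumerate}
These conditions involve neither $\eps$ nor the values of the variables. For every
$(g,L)\in\cM(\eps)$, the run decomposition of $\tilde g$ is admissible. We will construct one stack
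for each admissible partition, so fix such a partition $(U_1,\dots,U_l)$.

By (i), each $U_h$ meets at most one block of $\bB$ and at most one block of $\bB'$. We make $U_h$
into a block by restricting these blocks to $U_h$ and, if there are two, combining the restrictions
with $+$. By (ii) and Lemma~\ref{lem:split}, no variable occurs in two of the blocks $U_h$.

The elements of $\cM(\eps)$ for which $\tilde g$ has this run decomposition correspond to the pairs
$(\tilde g,L)$ of the prescribed parities such that
\begin{enumerate}
\item[(a)] $\tilde g$ satisfies the inequalities of each block $U_h$;
\item[(b)] $\tilde g(U_1)<\dots<\tilde g(U_l)$;
\item[(c)] $0<\tilde g(V)<L$ and $-\eps<\tilde g(V')<L-\eps$.
\end{enumerate}
Indeed, (b) implies the order of the blocks within $\bB$ and $\bB'$ by (i), and it
implies~\eqref{eq:links} by (iii). If an inequality $g(v)-g(u)>\zeta$ of $\bB$ or $\bB'$ has its two
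elements in different parts, then (b) and (ii) give $g(v)-g(u)\ge2$, because $u$ and $v$ have the
same color. So this inequality holds for either value of $\zeta$.

Next we simplify (c), assuming (b). By (i), we have $U_1\subseteq B_1\cup B_1'$. Since $B_1$ and
$B_1'$ have different colors, $U_1$ is contained in one of them.
\begin{itemize}
\item If $U_1\subseteq B_1$, the lower bounds in (c) reduce to $\tilde g(U_1)>0$, as this forces
$\tilde g\ge2$ on $V'$.
\item If $U_1\subseteq B_1'$, they reduce to $\tilde g(U_1)>-\eps$, as this forces $\tilde g\ge0$ on
$U_1$ and hence $\tilde g\ge1$ on $V$.
\end{itemize}
Similarly, $B_k$ and $B'_{k'}$ have different colors because $k\equiv k'$, and $U_l$ is contained in
one of them. The upper bounds in (c) reduce to $\tilde g(U_l)<L$ if $U_l\subseteq B_k$, and to
$\tilde g(U_l)<L-\eps$ if $U_l\subseteq B'_{k'}$.

Finally, we undo the translation on the two extreme parts. Put $\hat g:=\tilde g+\eps$ on each of
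$U_1$ and $U_l$ that is contained in $V'$, and $\hat g:=\tilde g$ elsewhere. Then $\hat g$ is odd on
$U_1$ and congruent to $k$ on $U_l$. Condition (a) is unchanged, and (c) becomes $0<\hat g(U_1)$ and
$\hat g(U_l)<L$. Note that $l\ge3$ if both extreme parts lie in $V'$, since $V\neq\varnothing$. Thus
(b) changes only in the following two ways.
\begin{itemize}
\item If $U_1\subseteq V'$, then $\hat g$ has the same parity on $U_1$ and $U_2$, and
$\tilde g(U_1)<\tilde g(U_2)$ becomes $\hat g(v)-\hat g(u)>-\eps$ for $u\in U_1$, $v\in U_2$. We
replace $U_1,U_2$ by the block $U_1\oplus_{\xi'}U_2$.
\item If $U_l\subseteq V'$, then $\hat g$ has the same parity on $U_{l-1}$ and $U_l$, and
$\tilde g(U_{l-1})<\tilde g(U_l)$ becomes $\hat g(v)-\hat g(u)>\eps$ for $u\in U_{l-1}$, $v\in U_l$.
We replace $U_{l-1},U_l$ by the block $U_{l-1}\oplus_\xi U_l$.
\end{itemize}
If both cases occur and $l=3$, we use the single block $(U_1\oplus_{\xi'}U_2)\oplus_\xi U_3$. The
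new inequalities imply $\hat g(U_1)\le\hat g(U_2)$ in the first case and
$\hat g(U_{l-1})\le\hat g(U_l)$ in the second. It follows that the inequalities between $U_1$ and
$U_3$ in the single block just mentioned are redundant, and that in general the remaining conditions
of (b) say precisely that $\hat g$ increases strictly from each block to the next.

The resulting sequence of blocks is a stack $\bU$. On its blocks, the parity of $\hat g$ alternates,
starts odd, and ends congruent to $k$. Since $\hat g=g$ on $V$, the stack $\bU$ has the first
property in the lemma. We have shown that $(g,L)\mapsto(\hat g,L)$ is a bijection onto $\cF(\bU)$
from the subset of $\cM(\eps)$ belonging to our admissible partition, which gives the second.
\end{proof}

\begin{example}\label{ex:graft}
Let $\bB=(u_1,u_2)$ and $\bB'=(v_1,v_2)$ consist of one-element blocks, and let
$\Lambda=\{(u_1,v_1)\}$. The admissible partitions are $u_1\,|\,u_2v_1\,|\,v_2$ and
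$u_1\,|\,v_1\,|\,v_2\,|\,u_2$. They give the stacks $(u_1,\,(u_2+v_1)\oplus_\xi v_2)$ and
$(u_1,v_1,v_2,u_2)$, so that $\sum_{(g,L)\in\cM(\eps)}q^L=z^5(yq^\eps+1)$. Summing over $\eps$ gives
$z^5(y^2+2)$. This corresponds to $(1+x)^2+2x$, the descent polynomial of the permutations of
$\{1,1,2,2\}$.
\end{example}

Because grafting preserves $g|_V$, it can be repeated along a tree.

\begin{proposition}\label{prop:signs}
For every ensemble $\cE$ with $N$ elements, $\sum_\eps G_\cE(\eps)\in z^{N+1}\,\RR_{\ge0}[y]$, where
the sum is over all signings of $T$.
\end{proposition}

\begin{proof}
Choose a root $o$ of $T$. For an edge $e$ from a vertex $i$ to its child $j$, put
$\eps_e:=\eps_{ij}$ and introduce two variables $\xi_e,\xi'_e$. We claim that there is a finite
family of stacks $\bU$ on $V$, independent of $\eps$, such that
\begin{itemize}
\item the number of blocks of each $\bU$ is congruent to $r+1$, each $v\in P_o$ has level congruent
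to $\rho(v)+1$, and the variables of $\bU$ are among the $\xi_e$ and $\xi_e'$;
\item if $\xi_e=\eps_e$ and $\xi_e'=-\eps_e$ for all $e$, then $\cG_\cE(\eps)$ is in bijection with
the disjoint union of the sets $\cF(\bU)$, by a map preserving $L$ and $g|_{P_o}$.
\end{itemize}

We use induction on the number of vertices of $T$. Suppose $T$ has one vertex. The two elements of a
cover have ranks of opposite parity, so (G2) is a condition on the run decomposition
$(U_1,\dots,U_l)$ of $g$. If it holds, then $U_1$ consists of minimal elements and $U_l$ of maximal
elements. Hence $g\equiv i$ on $U_i$ and $l\equiv r+1$. The run decompositions that occur, with each
part regarded as a block without inequalities, form the required family.

Otherwise, delete an edge $e$ from $o$ to a child $j$, together with its links. This leaves two
ensembles, which we root at $o$ and at $j$. An element of $\cG_\cE(\eps)$ consists of a pair $(g,L)$
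for each of them, with the same $L$, subject to (G3) for the links along $e$. These links involve
only the values of $g$ on $P_o$ and $P_j$, which the bijections given by induction preserve. Each of
them joins two elements of equal rank, whose levels therefore have the same parity. Thus
$\cG_\cE(\eps)$ is in bijection with a disjoint union of sets $\cM(\eps_e)$, one for each pair of
stacks from the two families. Applying Lemma~\ref{lem:graft} to each pair, with the new variables
$\xi_e$ and $\xi'_e$, proves the claim.

By the claim and Corollary~\ref{cor:stack}, $z^{-N-1}G_\cE(\eps)$ is a nonnegative combination, with
coefficients independent of $\eps$, of terms
\[
  y^i\prod_e q^{(c_e-c'_e)\eps_e}\qquad\text{with }c_e,c'_e\in\{0,1\}\,.
\]
When we sum over $\eps_e=\pm1$, the factor belonging to $e$ becomes $2$ if $c_e=c_e'$ and $y$
otherwise.
\end{proof}

\section{\texorpdfstring{$\gamma$}{Gamma}-positivity of Dissonant Canon Permutations}\label{sec:gamma}

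For a uniformly random $\sigma\in S_n$, the signs $\eps^\sigma_{ij}$ are in general not independent,
so Proposition~\ref{prop:signs} does not apply directly. We get around this by passing to signed
permutations. This device underlies Stembridge's enriched $P$-partitions~\cite{stembridgeenriched},
and when $T$ is a path it reflects the nonnegativity of the $cd$-index of the Boolean lattice
(see~\cite{stanleycd}).

\begin{theorem}\label{thm:tree}
If $\cE$ is an ensemble of rank $r$ with $N$ elements, then $C_\cE(x)\in\Gamma_{N-1-r}$.
\end{theorem}

\begin{proof}
We may assume that $\cL(\cE)\ne\varnothing$. For $\tau\in S_n$ and $s\in\{-1,1\}^n$, let
$\sigma(\tau,s)\in S_n$ be the permutation whose entries are in the same relative order as
$s_1\tau(1),\dots,s_n\tau(n)$. Each permutation arises from exactly $2^n$ pairs $(\tau,s)$, one for
each choice of the set of signed values. By Lemma~\ref{lem:dictionary},
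\begin{equation}\label{eq:fold}
  2^n\,z^{N+1}q^{-(N-1-r)}\,C_\cE(q^2)
  =\sum_{\tau\in S_n}\ \sum_{s\in\{-1,1\}^n}G_\cE\bigl(\eps^{\sigma(\tau,s)}\bigr).
\end{equation}

Fix $\tau$, and direct each edge of $T$ from $i$ to $j$ when $\tau(i)>\tau(j)$. For such an edge,
$\eps^{\sigma(\tau,s)}_{ij}=s_i$. For each vertex $i$ with at least one outgoing edge, we fold all
edges leaving $i$ into a single edge $e_i$, identifying their heads. The result is a tree $T_\tau$.
Indeed, we can fold two edges at a time. Two distinct edges of a tree with a common endpoint have
distinct other endpoints, so folding them lowers the numbers of vertices and of edges by one each,
and the graph stays connected.

To each vertex of $T_\tau$ we attach the disjoint union of the posets $P_j$ at the vertices $j$ that
it represents, labeled so that the order of the labels within each $P_j$ is kept. This union is
sign-graded of rank $r$, with the same rank function $\rho$. Every link of $\cE$ lies along an edge
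of $T_\tau$, so we obtain an ensemble $\cE_\tau$ on the same set $V$ and with the same links.
Comparing the conditions (G1)--(G3), we see that
$G_\cE(\eps^{\sigma(\tau,s)})=G_{\cE_\tau}(\eps)$, where $\eps$ gives the directed edge $e_i$ the
sign $s_i$. As $s$ varies, every signing $\eps$ of $T_\tau$ occurs equally often.

By Proposition~\ref{prop:signs}, each inner sum in~\eqref{eq:fold} therefore lies in
$z^{N+1}\RR_{\ge0}[y]$, and Lemma~\ref{lem:y} completes the proof.
\end{proof}

\begin{corollary}\label{cor:signgraded}
Let $(P,\omega)$ be a sign-graded poset of rank $r$ with $m$ elements. Then
$H_D(x)\in\Gamma_{mn-1-r}$ for all $D\subseteq P\times[n-1]$. Consequently, for
$R\subseteq R'\subseteq P\times[n-1]$, both $C^{Q_R,\omega}(x)$ and
$C^{Q_{R'},\omega}(x)-C^{Q_R,\omega}(x)$ lie in $\Gamma_{mn-1-r}$.
\end{corollary}

\begin{proof}
Let $T$ be the path $1,2,\dots,n$, and let $P_j:=P\times\{j\}$ be labeled by $\omega$. For each
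$(p,j)\in P\times[n-1]$, take the link $((p,j+1),(p,j))$ if $(p,j)\in D$ and the link
$((p,j),(p,j+1))$ otherwise. For this ensemble, $\omega_\sigma=\omega\times\sigma$ and
$C_\cE(x)=H_D(x)$, so Theorem~\ref{thm:tree} applies. The second statement follows from
$C^{Q_R,\omega}(x)=\sum_{D\subseteq R}H_D(x)$.
\end{proof}

For the converse, we adapt Stanley's method of recognizing graded posets from the two leading
coefficients of the order polynomial~\cite[Section~19]{stanleythesis}. These coefficients determine
the mean number of descents.

\begin{proposition}\label{prop:converse}
Let $\omega$ be a natural labeling of $P$, and let $Q=Q_R$ for some $R$. If $C^{Q,\omega}(x)$ is
palindromic, then $P$ is graded.
\end{proposition}

\begin{proof}
Put $N:=mn$. Let $\lambda(p,j)$ be the length of a longest chain in $P$ with top element $p$, and
let $r$ be the maximum of $\lambda$. Choose $\sigma\in S_n$ and a linear extension
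$\pi=\pi_1\cdots\pi_N$ of $Q$ uniformly and independently. Let $\des$ and $\asc$ count the descents
and ascents of the word $(\omega\times\sigma)(\pi)$.

This word has an increasing subsequence with $r+1$ terms, so it has at least $r$ ascents. Hence the
degree $d$ of $C^{Q,\omega}(x)$ is at most $N-1-r$. The constant term is nonzero because
$\omega\times\id$ is natural, and so palindromicity gives $\EE(\des)=d/2$. Therefore
\begin{equation}\label{eq:mean}
  \EE(\asc-\des)=N-1-d\ge r\,.
\end{equation}

Two consecutive elements $\pi_i,\pi_{i+1}$ are either incomparable in $Q$, or form a
\emph{horizontal} cover $(p,j)\prec(p,j+1)$, or form a \emph{vertical} cover $(p,j)\prec(p',j)$. Let
$\kappa$ be the number of positions $i$ of the last kind. Consider the contributions of position $i$
to the expectations of $\asc-\des$ and of
$\lambda(\pi_N)=\sum_i(\lambda(\pi_{i+1})-\lambda(\pi_i))$; here we used $\lambda(\pi_1)=0$.
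Incomparable pairs contribute $0$ to both, because swapping $\pi_i$ and $\pi_{i+1}$ is a
sign-reversing involution. A horizontal cover does not change $\lambda$, and it is an ascent for
exactly half of all $\sigma$. A vertical cover is always an ascent, and it raises $\lambda$ by at
least $1$. Thus
\[
  \EE(\asc-\des)=\EE(\kappa)\le\EE(\lambda(\pi_N))\le r\,,
\]
and by~\eqref{eq:mean} equality holds throughout.

If $p\prec p'$ in $P$, then $(p,1)\prec(p',1)$ is a cover of $Q$, and its two elements are
consecutive in some linear extension. So $\lambda$ increases by exactly $1$ along every cover of
$P$. If $p$ is maximal in $P$, then $(p,n)$ is the last element of some linear extension, so
$\lambda(p,n)=r$. Hence all maximal chains of $P$ have length $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $C^{Q_R,\omega}(x)=\sum_{D\subseteq R}H_D(x)$, and
$H_\varnothing(x)=A_n(x)\,h^*_{P\times[n]}(x)$ by Theorem~\ref{thm:BD}. This gives~\eqref{eq:main}.
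If $P$ is graded of rank $r$, all terms lie in $\Gamma_{mn-1-r}$ by Corollary~\ref{cor:signgraded}.
A $\gamma$-positive polynomial is palindromic, and Proposition~\ref{prop:converse} supplies the
remaining implication.
\end{proof}

We now return to words. For a permutation $w$ of $\{1^m,\dots,n^m\}$, let $\sigma\in S_n$ list the
letters in the order of their last copies. Let $D(w)$ be the set of $(p,j)\in[m-1]\times[n-1]$ such
that the $p$th copy of $\sigma(j+1)$ precedes the $p$th copy of $\sigma(j)$. Then $w$ is a canon
permutation exactly when $D(w)=\varnothing$, and the dissonant canon permutations for
$R\subseteq[m-1]\times[n-1]$ are the words with $D(w)\subseteq R$. Recall that a \emph{weak descent}
of $w$ is a position $i$ with $w_i\ge w_{i+1}$.

\begin{corollary}\label{cor:words}
For every $D\subseteq[m-1]\times[n-1]$, the words $w$ with $D(w)=D$ have descent polynomial in
$\Gamma_{m(n-1)}$ and weak descent polynomial in $\Gamma_{m(n+1)-2}$. The same holds for every class
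of dissonant canon permutations. In particular, \cite[Conjecture~4.5]{BD} is true.
\end{corollary}

\begin{proof}
Take $P=[m]$. Replacing the $p$th copy of $\sigma(j)$ by $(p,j)$ gives a bijection from the words
$w$ with $D(w)=D$ to the pairs $(\sigma,\pi)$ with $D(\pi)=D$. For the increasing labeling $\omega$,
which has rank $m-1$, the descents of $(\omega\times\sigma)(\pi)$ are the descents of $w$. For the
decreasing labeling, which has rank $-(m-1)$, they are the weak descents of $w$. Now apply
Corollary~\ref{cor:signgraded}.
\end{proof}

\begin{example}\label{ex:table}
For $m=2$ and $n=3$, the $90$ permutations of $\{1,1,2,2,3,3\}$ split as follows.
\[
\begin{array}{lll}
\toprule
D&H_D(x)&\gamma\text{-vector}\\
\midrule
\varnothing&(1+4x+x^2)(1+3x+x^2)&(1,3,2)\\
\{(1,1)\}&6x+12x^2+6x^3&(0,6,0)\\
\{(1,2)\}&7x+16x^2+7x^3&(0,7,2)\\
\{(1,1),(1,2)\}&6x^2&(0,0,6)\\
\bottomrule
\end{array}
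\]
The four classes of dissonant canon permutations thus have $\gamma$-vectors $(1,3,2)$, $(1,9,2)$,
$(1,10,4)$ and $(1,16,10)$. The second belongs to the poset in Figure~\ref{fig:split}, and the last
to the descent polynomial $1+20x+48x^2+20x^3+x^4$ of all $90$ words.
\end{example}

\begin{remark}\label{rem:triangle}
Theorem~\ref{thm:tree} fails if $T$ is allowed to be a triangle. Take three naturally labeled
two-element chains $u_j\prec v_j$, with the links $(u_2,u_3)$, $(u_3,u_1)$, $(v_1,v_2)$ and
$(v_2,v_3)$. The only ordering compatible with these is $u_2u_3u_1v_1v_2v_3$. Summing over
$\sigma\in S_3$ gives the descent polynomial of the six words of the form $bcaabc$, namely
\[
  2x+2x^2+2x^3=2x(1+x)^2-2x^2.
\]
The same example shows that Corollary~\ref{cor:words} cannot be refined by fixing the entire order of
the first copies relative to the last ones.
\end{remark}

Beck and Deligeorgaki also asked for a unified description of the
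$\gamma$-coefficients~\cite[Question~4.4]{BD}. Theorem~\ref{thm:main} gives a partial answer: for
fixed graded $P$ and fixed $n$, all the $\gamma$-vectors are sums taken from one list of nonnegative
integer vectors, those of the $H_D(x)$. Our proof computes these vectors without subtraction, but it
involves averaging, and it does not exhibit a set of words that they count.

\begin{question}
Is there a group action on the words $w$ with $D(w)=D$, in the spirit of~\cite{brandenactions}, each
of whose orbits has a descent polynomial of the form $x^i(1+x)^{m(n-1)-2i}$?
\end{question}

\end{document}
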